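\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\VT}{VT}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal $(1,1)$-Criss-Cross Deletion-Correcting Codes from Partial Column Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study codes of $q$-ary $n\times n$ arrays that correct the deletion of one row and one column. Li, Sun, and Ge recently proved that the minimum redundancy of such codes is $2n-1+2\log_q n+o_q(1)$, that it is attained with an $O_q(n^2)$-time decoder, and that redundancy $2n+2\log_q n+O_q(1)$ is attained with an $O_q(n^2)$-time encoder as well. We give a simpler proof of these three results. The main step is a new encodable code, in which each column is labeled by its sums over five bands of rows and the encoder prescribes these sums directly. Its redundancy is at most $2n+2\lceil\log_q n\rceil+31$ for all $q\geq2$ and $n\geq10^5$. With other parameters, the same construction gives the constant $78$ for all $n\geq36$.
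\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{W}{hen} data are stored in an array, a synchronization failure can remove a whole row or column and leave no sign of where it was. Codes for such errors are motivated by QR codes, racetrack memories, and DNA storage, and are studied in~\cite{bitar,chee,welter,sun,liu,li}. The basic case is the $(1,1)$-criss-cross deletion of Bitar et al.~\cite{bitar}, in which an $n\times n$ array over $\Sigma_q=\{0,\ldots,q-1\}$ loses one row and one column. The aim is to correct this error with a code $\mathcal C$ whose redundancy $r_{\mathcal C}=n^2-\log_q|\mathcal C|$ is as small as possible.

Bitar et al.\ placed the minimum redundancy between $2n+2\log_q n-O(1)$ and $2n+4\log_q n+O_q(1)$. The gap was narrowed to $O(\log\log n)$ for binary arrays by Chee, Hagiwara, and Vu~\cite{chee}, and to $O_q(1)$ by Sun and Ge~\cite{sun}, who asked for an efficient encoder at this redundancy. Liu et al.~\cite{liu} found one for $q=\Omega(n)$. For fixed $q$, Li, Sun, and Ge~\cite{li} proved the following.
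\begin{enumerate}
\item Every code has redundancy at least $2n-1+2\log_q n-o_q(1)$, and more than $2n+2\log_q n-2$ if $n\geq27$.
\item Some codes have redundancy $2n-1+2\log_q n+o_q(1)$ and an $O_q(n^2)$-time decoder.
\item Some codes have redundancy $2n+2\log_q n+O_q(1)$ and $O_q(n^2)$-time algorithms for encoding, for decoding with recovery of both deletion positions, and for reading the message.
\end{enumerate}

The third result takes the most work. Its difficulty is that the column order is needed to compare rows, while the row order is needed to compare columns. In~\cite{li}, the array is cut into seven blocks. A small block with pairwise distinct row and column labels, found by exhaustive search, defines canonical orders, and these are propagated through two further layers. The proof needs three block encoders and a delicate estimate of the number of valid small blocks.

In this paper we reprove all three results, and we obtain the third without canonical orders. We fix five bands of consecutive rows, and label each column by its five band sums modulo $P=\lceil n^{1/5}\rceil$. A sum does not depend on the order of its terms. The decoder can therefore compute the labels once it knows which band lost a row, and a constant number of marker symbols reveal this. A sum of about $P^2\ln n$ symbols is almost uniform modulo $P$. The encoder can therefore choose the labels as part of the message, at almost no cost. The columns thus carry a word over an alphabet of size at least $n$ that the row deletion does not affect, and what remains are two one-dimensional problems.

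For the first two results we shorten the arguments of~\cite{li}. The lower bound starts from their identity between two adjacent rows, and one use of inclusion--exclusion replaces their classification of arrays and codewords. For the second result we keep their code, transposed and with sums in place of zero counts, and their idea of exchanging entries. One union bound replaces their concentration estimates. All three bounds improve slightly (Remark~\ref{rem:compare}).

Several other ingredients are borrowed. Decoding the columns through order-independent labels, and the rows afterwards, is the strategy of Sun and Ge~\cite{sun}. Markers go back to Tenengolts~\cite{ten}, and we use the $2\times2$ form of~\cite{li}. As in~\cite{li}, the encoder relies on mixed-radix expansions and on Cover's enumerative coding~\cite{cover}. The only coding result that we use without proof is Tenengolts' theorem on a single deletion in a sequence.

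Section~\ref{sec:pre} fixes notation and collects the tools. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:dense} matches it. Section~\ref{sec:efficient} gives the encodable code, and Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Throughout, $q\geq2$, $n\geq3$, and $m=n-1$. We write $[a:b]$ for the set of integers from $a$ to $b$. The \emph{weight} $\wt(\bm x)$ of a word over $\Sigma_q$ is the sum of its entries as integers. Vectors of equal length are compared lexicographically. Constants in $O_q(\cdot)$ may depend on $q$, and $o_q(1)$ refers to $n\to\infty$ with $q$ fixed. As in~\cite{li}, time is counted in operations on machine words of $\Theta(\log n)$ bits.

\subsection{Error Model and Codes}
Deleting entry $j$ of a sequence $\bm x$ gives $\Delta_j(\bm x)$. Deleting row $i$ and column $j$ of an array $\bm X$ gives $\Delta_{i,j}(\bm X)$.

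\begin{definition}
A nonempty set $\mathcal C\subseteq\Sigma_q^{n\times n}$ is a $(1,1)$-criss-cross deletion-correcting code if $\Delta_{i,j}(\bm X)=\Delta_{i',j'}(\bm X')$ with $\bm X,\bm X'\in\mathcal C$ always implies $\bm X=\bm X'$.
\end{definition}

Both of our codes lie in the set $\mathcal A$ of arrays in $\Sigma_q^{n\times n}$ whose row and column weights are all divisible by $q$.

\begin{lemma}\label{lem:complete}
Every $\bm Z\in\Sigma_q^{m\times m}$ is the upper-left block of exactly one array $\overline{\bm Z}\in\mathcal A$, which can be computed in $O_q(n^2)$ time. If $\bm X\in\mathcal A$ and $\bm Y=\Delta_{i,j}(\bm X)$, then $\overline{\bm Y}$ is $\bm X$ with row $i$ and column $j$ moved to the end.
\end{lemma}
\begin{IEEEproof}
The first $m$ row conditions force the first $m$ entries of the last column, and the column conditions then force the last row. The total weight is now divisible by $q$, so the last row condition holds too. The second claim follows from uniqueness, because $\mathcal A$ is closed under permutations of rows and columns.
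\end{IEEEproof}

\subsection{Useful Tools}
The Varshamov--Tenengolts syndrome of a sequence $\bm x=(x_1,\ldots,x_N)$, $N\geq2$, over a finite totally ordered alphabet is
\[
\VT(\bm x)=\sum_{t=1}^{N-1}t\,\ind_{\{x_t\leq x_{t+1}\}}\bmod N.
\]

\begin{lemma}[{\cite[Theorem 1]{ten}}]\label{lem:ten}
Let $Q\geq2$, and let $\bm x,\bm x'\in\Sigma_Q^N$ satisfy $\VT(\bm x)=\VT(\bm x')$ and $\wt(\bm x)\equiv\wt(\bm x')\pmod Q$. If $\Delta_p(\bm x)=\Delta_{p'}(\bm x')$ for some $p,p'$, then $\bm x=\bm x'$.
\end{lemma}

\begin{corollary}\label{cor:vt}
Suppose that entry $p$ of $\bm x$ is moved to the end. From the result and $\VT(\bm x)$, one can find $\bm x$ with $O(N)$ comparisons and arithmetic operations. If neighboring entries of $\bm x$ differ, one also finds $p$.
\end{corollary}
\begin{IEEEproof}
Slide the last entry through all $N$ positions. Each step changes at most three terms of the syndrome. Identify the alphabet with some $\Sigma_Q$. The candidates have the same weight and a common deletion, so by Lemma~\ref{lem:ten} any candidate with the right syndrome equals $\bm x$. If two positions $p'<p''$ both give $\bm x$, then $\Delta_{p'}(\bm x)=\Delta_{p''}(\bm x)$, and hence $x_{p'+1}=x_{p'}$.
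\end{IEEEproof}

We also need a standard estimate for sums of uniform symbols.

\begin{lemma}\label{lem:weight}
Let $w,P\geq1$, and let $\bm x$ be uniform in $\Sigma_q^w$. For every integer $d$,
\[
\Pr(\wt(\bm x)=d)\leq\frac{2}{\sqrt{w+1}},\qquad
\Pr(\wt(\bm x)\equiv d\bmod P)\geq\frac1P-e^{-2w/P^2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\chi(\theta)=q^{-1}\sum_{a=0}^{q-1}e^{2\pi\mathrm ia\theta}$ for $|\theta|\leq1/2$. Two consecutive terms of the sum add up to a number of modulus $2\cos\pi\theta\leq2(1-4\theta^2)$, and at least half of the terms can be put into disjoint pairs of this kind. Hence $|\chi(\theta)|\leq1-2\theta^2\leq e^{-2\theta^2}$. The two probabilities equal
\[
\int_{-1/2}^{1/2}\chi(\theta)^we^{-2\pi\mathrm id\theta}\,\mathrm d\theta
\qquad\text{and}\qquad
\frac1P\sum_{-P/2<t\leq P/2}\chi(t/P)^we^{-2\pi\mathrm idt/P}.
\]
The integral is at most $\sqrt{\pi/(2w)}\leq2/\sqrt{w+1}$. In the sum, the term $t=0$ is $1$, and every other term has modulus at most $e^{-2w/P^2}$.
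\end{IEEEproof}

\section{A Lower Bound by Inclusion--Exclusion}\label{sec:lower}
Each of the $n^2$ deletion patterns maps a code injectively into $\Sigma_q^{m\times m}$. We show that these images are nearly disjoint.

\begin{theorem}\label{thm:lower}
Let $\epsilon=\binom{n^2}{2}q^{2-n}$. Every $(1,1)$-criss-cross deletion-correcting code $\mathcal C\subseteq\Sigma_q^{n\times n}$ satisfies $|\mathcal C|\leq(1+\epsilon)q^{m^2}/n^2$, that is,
\[
r_{\mathcal C}\geq2n-1+2\log_q n-\log_q(1+\epsilon).
\]
\end{theorem}
\begin{IEEEproof}
Fix $(i,j)\neq(i',j')$. An element of $\Delta_{i,j}(\mathcal C)\cap\Delta_{i',j'}(\mathcal C)$ comes from a single codeword $\bm X$ with $\Delta_{i,j}(\bm X)=\Delta_{i',j'}(\bm X)$. We count such codewords. After transposing the code or exchanging the two patterns if necessary, we have $i<i'$. Write $\bm x_t$ for row $t$ of $\bm X$. Row $i$ of the common output is
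\begin{equation}\label{eq:rows}
\Delta_j(\bm x_{i+1})=\Delta_{j'}(\bm x_i).
\end{equation}
Fix $k\notin\{i,i+1\}$, and record the symbol $X_{i,j}$ and the $n-2$ words $\Delta_j(\bm x_t)$ with $t\notin\{k,i+1\}$. This record gives $\bm x_i$, and hence $\Delta_j(\bm x_{i+1})$ by~\eqref{eq:rows}. It therefore gives $\Delta_{k,j}(\bm X)$, which determines $\bm X$. So the intersection has at most $q^{m(n-2)+1}=q^{m^2+2-n}$ elements.

The union of the $n^2$ images has size at least the sum of their sizes minus the sizes of their pairwise intersections. Thus $q^{m^2}\geq n^2|\mathcal C|-\epsilon q^{m^2}$.
\end{IEEEproof}

\begin{corollary}\label{cor:lower}
Every such code has $r_{\mathcal C}\geq2n-1+2\log_q n-o_q(1)$. If $n\geq18$, then $r_{\mathcal C}>2n+2\log_q n-2$.
\end{corollary}
\begin{IEEEproof}
We have $\epsilon<n^42^{1-n}$. This quantity is less than $1$ at $n=18$ and then decreases to zero.
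\end{IEEEproof}

\section{Codes Matching the Lower Bound}\label{sec:dense}
By Lemma~\ref{lem:complete}, a decoder for a subset of $\mathcal A$ only has to return one column and one row to their places. To locate the column, we divide the rows into groups that the decoder can recognize, and label each column by its sums over these groups. In this section the rows are grouped by weight, following~\cite[Section IV]{li}.

\subsection{Code Construction}
\begin{definition}
A row of $\bm X\in\mathcal A$ has \emph{level} $d\in[0:n-1]$ if its weight is $qd$. The label of column $j$ is the vector $\bm\mu_j=(\mu_{j,0},\ldots,\mu_{j,n-1})$, where $\mu_{j,d}$ is the sum of $X_{i,j}$ over the rows $i$ of level $d$.
\end{definition}

\begin{construction}
For $a,b\in[0:n-1]$, the code $\mathcal C_1(a,b)$ contains the arrays $\bm X\in\mathcal A$ such that $\bm\mu_j\neq\bm\mu_{j+1}$ for all $j<n$, the sequence $(\bm\mu_1,\ldots,\bm\mu_n)$ has syndrome $a$, and the sequence of rows of $\bm X$ has syndrome $b$.
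\end{construction}

\subsection{Decoding}
\begin{theorem}\label{thm:dec1}
Every $\bm X\in\mathcal C_1(a,b)$ can be recovered from $\bm Y=\Delta_{i,j}(\bm X)$ in $O_q(n^2)$ time.
\end{theorem}
\begin{IEEEproof}
When rows and columns are permuted, each row keeps its level, so each column keeps its label. By Lemma~\ref{lem:complete}, the label sequence of $\overline{\bm Y}$ is that of $\bm X$ with entry $j$ moved to the end. Corollary~\ref{cor:vt} gives $j$. After returning the last column to position $j$, we have the rows of $\bm X$ with row $i$ moved to the end, and Corollary~\ref{cor:vt} gives $\bm X$. The work consists of a bounded number of passes over the array and $O(n)$ comparisons of vectors of length $n$.
\end{IEEEproof}

\subsection{Cardinality and Redundancy}
Two columns usually differ in rows of many levels, and each such level gives an independent chance to separate their labels.

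\begin{lemma}\label{lem:collision}
If $n\geq16$, $j<n$, and $\bm X$ is uniform in $\mathcal A$, then $\Pr(\bm\mu_j=\bm\mu_{j+1})\leq5\cdot2^{-\sqrt n/(8q)}$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:complete}, the first $m$ rows are independent and uniform among the words of weight divisible by $q$. Any $m$ entries of such a row are independent and uniform. Hence the row has equal entries in columns $j$ and $j+1$ with probability $1/q\leq1/2$. It has a given level with probability at most $2q/\sqrt n$, by Lemma~\ref{lem:weight}, since the level leaves $q$ values for the weight of its first $m$ entries.

Let $D$ be the set of levels of the rows $i\leq m$ with $X_{i,j}\neq X_{i,j+1}$, and let $k=\lceil\sqrt n/(6q)\rceil$. If $|D|<k$, then $D$ lies in one of at most $n^{k-1}$ sets of $k-1$ levels. Therefore
\[
\Pr(|D|<k)\leq n^{k-1}\Bigl(\frac12+\frac{2q(k-1)}{\sqrt n}\Bigr)^m\leq n^{k-1}(5/6)^m\leq2^{-k}.
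\]
The last step uses $k-1\leq\sqrt n/12$ and $\ln(2n)\leq\sqrt n$, which give $2(2n)^{k-1}\leq2e^{n/12}\leq e^{m/6}\leq(6/5)^m$.

Now condition on each of the first $m$ rows up to an exchange of its entries $j$ and $j+1$. This fixes their levels and the set $D$, and the nonzero differences $X_{i,j}-X_{i,j+1}$, $i\leq m$, have independent uniform signs. Suppose that $|D|\geq k$, and select $k$ levels in $D$. For each of them, the sum of these differences over the rows $i\leq m$ of that level vanishes with probability at most $1/2$, independently of the other levels. Row $n$ contributes to only one level, so $\bm\mu_j=\bm\mu_{j+1}$ forces at least $k-1$ of the $k$ sums to vanish. This has probability at most $k2^{1-k}$.

The total is at most $(2k+1)2^{-k}\leq5\cdot2^{-3k/4}\leq5\cdot2^{-\sqrt n/(8q)}$.
\end{IEEEproof}

\begin{theorem}\label{thm:size1}
Let $n\geq16$ and $\delta=5m\,2^{-\sqrt n/(8q)}$. For some $a,b$, we have $|\mathcal C_1(a,b)|\geq(1-\delta)q^{m^2}/n^2$. These codes have redundancy $2n-1+2\log_q n+o_q(1)$.
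\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:collision}, the $n^2$ codes together contain all but a fraction at most $\delta$ of the $q^{m^2}$ arrays in $\mathcal A$. Take the largest one. The redundancy follows from $\delta=o_q(1)$ and Corollary~\ref{cor:lower}.
\end{IEEEproof}

\section{Codes With Linear-Time Encoders}\label{sec:efficient}
An encoder cannot easily control the labels $\bm\mu_j$, because changing a column changes the levels of the rows. We now group the rows by position. This costs a few markers, and makes each label a function of its own column.

Let $n\geq36$ and $\ell=\lceil\log_q n\rceil$. The number of bands $K$, the modulus $P$, and the segment length $w$ are
\[
(K,P,w)=\begin{cases}
\bigl(5,\ \lceil n^{1/5}\rceil,\ \lceil P^2\ln n\rceil\bigr),&n\geq10^5,\\
(\ell,\ q,\ 1),&n<10^5.
\end{cases}
\]
The second case serves only to cover short lengths. Put $Q=P^K$ and $h=2w+3$. Then
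\begin{equation}\label{eq:room}
Q\geq n,\qquad Kh\leq m-5,\qquad 2\ell\leq m-4.
\end{equation}
In the first case this follows from $10\leq P\leq1.1n^{1/5}$ and $2\ell\leq w\leq1.21n^{2/5}\ln n+1\leq n/70$. In the second it follows from $5\lceil\log_2 n\rceil\leq n-6$.

\subsection{Code Construction}
For $k\in[1:K]$, \emph{band} $k$ consists of the rows $[(k-1)h+1:kh]$. The label of column $j$ is the integer $\lambda_j\in[0:Q-1]$ whose $k$th digit in base $P$ is the sum modulo $P$ of the entries of column $j$ in band $k$.

An array has a \emph{row marker} at $(r,c)$ if its block in rows $r,r+1$ and columns $c,c+1$ is $\left[\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right]$, and a \emph{column marker} if this block is $\left[\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right]$. For $\bm Y=\Delta_{i,j}(\bm X)$, we have
\begin{equation}\label{eq:marker}
Y_{r,c}=X_{r+\ind_{\{i\leq r\}},\,c+\ind_{\{j\leq c\}}}=
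\begin{cases}
\ind_{\{i\leq r\}}&\text{at a row marker},\\
\ind_{\{j\leq c\}}&\text{at a column marker}.
\end{cases}
\end{equation}

We impose the same one-dimensional constraint on the labels and on the rows. It adds a symmetric function to the syndrome, so that the encoder can satisfy it by choosing the last entry. The differential VT codes of~\cite{nguyen} also combine the symbol sum and the order information in one congruence.

\begin{definition}
Let $\phi$ be a nondecreasing integer-valued function on a finite totally ordered alphabet. A sequence $\bm x=(x_1,\ldots,x_m)$ is \emph{$\phi$-admissible} if its neighboring entries differ and
\[
\VT(\bm x)+\sum_{t=1}^m\phi(x_t)\equiv0\pmod m.
\]
\end{definition}

For labels we take the identity function $\mathrm{id}$. For words $\bm z\in\Sigma_q^m$ we take $\psi(\bm z)=\sum_{t=1}^{\ell}z_tq^{\ell-t}$, which is nondecreasing in the lexicographic order.

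\begin{construction}\label{cons:two}
The code $\mathcal C_2$ contains the arrays $\bm X=\overline{\bm Z}$, $\bm Z\in\Sigma_q^{m\times m}$, that satisfy the following conditions.
\begin{enumerate}
\item $\bm X$ has row markers at $(r,m-2)$ for $r\in\{h,2h,\ldots,Kh\}\cup\{m\}$, and a column marker at $(m-2,m)$.
\item The sequence $(\lambda_1,\ldots,\lambda_m)$ is $\mathrm{id}$-admissible.
\item The sequence of rows of $\bm Z$ is $\psi$-admissible.
\end{enumerate}
\end{construction}

\subsection{Decoding}
\begin{theorem}\label{thm:dec2}
For every $\bm X\in\mathcal C_2$, the array $\bm X$ and the positions $i,j$ can be recovered from $\bm Y=\Delta_{i,j}(\bm X)$ in $O_q(n^2)$ time.
\end{theorem}
\begin{IEEEproof}
Moving an entry of a $\phi$-admissible sequence to the end preserves $\sum_t\phi(x_t)$. The result therefore reveals the original syndrome, and Corollary~\ref{cor:vt} gives the original position of the entry. We apply this observation twice to $\overline{\bm Y}$, which is $\bm X$ with row $i$ and column $j$ moved to the end.

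By~\eqref{eq:marker}, the markers tell us which band, if any, contains row $i$, whether $i=n$, and whether $j=n$. We thus know which rows of $\overline{\bm Y}$ come from each band, and can compute the label of every column. If $j\neq n$, then column $m$ of $\overline{\bm Y}$ comes from column $n$ of $\bm X$. The labels of the other columns form the sequence $(\lambda_1,\ldots,\lambda_m)$ with entry $j$ moved to the end. This gives $j$, and we restore the column order.

If $i\neq n$, now omit row $m$ and column $n$. What remains is $\bm Z$ with row $i$ moved to the end. This gives $i$, and hence $\bm X$. The time is bounded as in Theorem~\ref{thm:dec1}.
\end{IEEEproof}

\subsection{Encoding}
The encoder needs to complete an admissible sequence and to write a word whose weight is prescribed modulo $P$.

\begin{lemma}\label{lem:last}
Let $x_1,\ldots,x_{m-1}$ have distinct neighboring entries. There is a $u\in[0:m]$ such that $(x_1,\ldots,x_m)$ is $\phi$-admissible whenever $\phi(x_m)=u$. Finding $u$ takes $O(m)$ comparisons, evaluations of $\phi$, and additions.
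\end{lemma}
\begin{IEEEproof}
The last term of the syndrome has coefficient $m-1\equiv-1$. So the required congruence has the form
\[
\phi(x_m)-\ind_{\{x_{m-1}\leq x_m\}}\equiv s\pmod m,
\]
where $s\in[0:m-1]$ is computed from $x_1,\ldots,x_{m-1}$. If $s<\phi(x_{m-1})$, take $u=s$, which forces $x_m<x_{m-1}$. Otherwise take $u=s+1$, which forces $x_m>x_{m-1}$.
\end{IEEEproof}

\begin{lemma}\label{lem:segment}
Let $R=q^{w-2\ell}\lfloor q^{2\ell}(1/P-n^{-2})\rfloor$ if $n\geq10^5$, and $R=1$ otherwise. For each residue $d$ modulo $P$, the lexicographic list of words in $\Sigma_q^w$ of weight congruent to $d$ has at least $R$ members. After $O_q(n^2)$ preprocessing, one can pass between a word and its index in this list in $O_q(n)$ time.
\end{lemma}
\begin{IEEEproof}
For $n<10^5$, each list has one member. Let $n\geq10^5$. The size bound follows from Lemma~\ref{lem:weight}, as $e^{-2w/P^2}\leq n^{-2}$. For the indexing we use the method of~\cite{cover}. Let $N(t,d)$ count the words of length $t$ and weight congruent to $d$. Tabulate it for $t\leq w$ by $N(t,d)=\sum_{a\in\Sigma_q}N(t-1,d-a)$. The index of $\bm x$, counted from zero, is
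\[
\sum_{t=1}^w\ \sum_{0\leq a<x_t}N(w-t,\ d-a-x_1-\cdots-x_{t-1}).
\]
Conversely, given the index, choose $x_1,x_2,\ldots$ in turn, each as large as possible without the partial sum exceeding the index. All numbers have $O_q(w)$ bits. The table thus takes $O_q(Pw^2)$ time and each conversion takes $O_q(w^2)$ time, where $w^2=O(n)$.
\end{IEEEproof}

We divide the cells of $\bm Z$ into five types, which are disjoint by~\eqref{eq:room}.
\begin{itemize}
\item There are $4K+4$ \emph{marker cells} inside $\bm Z$. They meet a band only in its first and last rows.
\item Each column has one \emph{segment} of $w$ cells in each band. It occupies rows $[2:w+1]$ of the band for the first $\ell$ columns, and rows $[w+3:2w+2]$ of the band for the other columns.
\item Four \emph{balancing cells} are shown as $b$ below.
\item The first $\ell$ cells of row $m$ are \emph{check cells}.
\item The remaining $F=m^2-Kmw-4K-8-\ell$ cells are \emph{free}.
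\end{itemize}
The lower-right corner of $\bm X$ looks as follows, where dots are free cells and stars are unrestricted parity entries.
\[
\begin{array}{c|cccc|c}
&m-3&m-2&m-1&m&n\\ \hline
m-3&\cdot&b&b&\cdot&*\\
m-2&b&\cdot&\cdot&0&1\\
m-1&b&\cdot&\cdot&0&1\\
m&\cdot&0&0&\cdot&*\\ \hline
n&*&1&1&*&*
\end{array}
\]
The segments are placed at two heights so that we can keep neighboring rows distinct. No two neighboring rows meet segments of both heights, and all marker and balancing cells lie beyond column $2\ell$. Hence for each $i\in[2:m-1]$ we can fix a \emph{window} $W_i\in\{[1:\ell],[\ell+1:2\ell]\}$ of columns in which rows $i-1$ and $i$ have only free cells.

\begin{theorem}\label{thm:enc}
Let
\[
M=q^F(1-q^{-\ell})^{m-2}\,(Q-1)^{m-1}\,R^{Km}.
\]
There is an injective encoder from $\Sigma_q^{\lfloor\log_q M\rfloor}$ to $\mathcal C_2$. Both the encoder and its inverse run in $O_q(n^2)$ time.
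\end{theorem}
\begin{IEEEproof}
We build $\bm Z$ in five steps. The message selects among the choices in the first three.
\begin{enumerate}
\item Write the marker cells. Fill the free cells row by row, so that for $i\in[2:m-1]$ row $i$ differs from row $i-1$ on $W_i$. Each window allows $q^\ell-1$ choices, and every other free cell is arbitrary.
\item Choose $\lambda_1,\ldots,\lambda_{m-1}\in[0:Q-1]$ with $\lambda_j\neq\lambda_{j-1}$, where $\lambda_0=0$. Each allows $Q-1$ choices. Take $\lambda_m\leq m<Q$ from Lemma~\ref{lem:last}.
\item In each column $j$ and band $k$, only the segment is still empty. The $k$th digit of $\lambda_j$ therefore prescribes its weight modulo $P$. Fill it with one of the first $R$ words in the corresponding list of Lemma~\ref{lem:segment}.
\item Rows $m-2,m-1$ and columns $m-2,m-1$ of $\bm Z$ each have one empty cell, and these are the four balancing cells. Fill them so that these four lines have weight $-1$ modulo $q$.
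\item The first $m-1$ rows are now complete. Apply Lemma~\ref{lem:last} to them with $\psi$, and write $u\leq m<q^\ell$ in base $q$ in the check cells.
\end{enumerate}
Output $\overline{\bm Z}$. Step~4 makes the four marker cells outside $\bm Z$ equal to $1$, so condition~1 of Construction~\ref{cons:two} holds. Steps~2 and~3 give condition~2, and Steps~1 and~5 give condition~3. No cell is ever overwritten. The choices can therefore be read back from the free cells, the labels, and the indices of the segments. There are $M$ sequences of choices. Since there are $O(n)$ segments, building the array and reading the choices take $O_q(n^2)$ time.

It remains to convert between messages and choices. A choice among $B-1$ values that avoid a given element of $[0:B-1]$ is specified by a nonzero difference modulo $B$. For $n\geq10^5$, a segment index consists of $w-2\ell$ symbols of $\Sigma_q$ and one digit of radix at most $q^{2\ell}$. The choices thus consist of symbols of $\Sigma_q$, which we copy from the message, and $O(n)$ digits of radix $O_q(n^2)$. Let $T$ be the product of these radices. Read the remaining $\lfloor\log_q T\rfloor$ message symbols as an integer, and divide it successively by the radices to obtain the digits. We handle base-$q$ symbols in groups of $\ell$. Then this conversion, its inverse, and the computation of $\lfloor\log_q T\rfloor$ each use $O(n)$ arithmetic operations between an integer of $O_q(n)$ machine words and one of $O_q(1)$ machine words. This takes $O_q(n^2)$ time.
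\end{IEEEproof}

\subsection{Redundancy}
\begin{theorem}\label{thm:red}
For every $q\geq2$, the image of the encoder in Theorem~\ref{thm:enc} has redundancy at most $2n+2\lceil\log_q n\rceil+31$ if $n\geq10^5$, and at most $2n+2\lceil\log_q n\rceil+78$ if $n\geq36$.
\end{theorem}
\begin{IEEEproof}
Both $q^\ell$ and $Q=P^K$ are at least $n$, and $(1-1/n)^m\geq1/e$. Substituting the value of $F$ gives
\[
M\geq\frac{q^{m^2-\ell-4K-8}}{e^2Q}\Bigl(\frac{PR}{q^w}\Bigr)^{Km}.
\]
If $n\geq10^5$, then $K=5$ and $Q\leq1.1^5n<1.62q^\ell$. Also $PR/q^w\geq1-2P/n^2$, so the last factor is at least $1-10P/n>0.99$. As $1.62e^2/0.99<16\leq q^4$, we get $M\geq q^{m^2-2\ell-32}$.

If $n<10^5$, then $K=\ell\leq17$, $Q=q^\ell$, and $PR=q^w$. As $e^2<q^3$, we get $M\geq q^{m^2-2\ell-79}$.

The redundancy is $n^2-\lfloor\log_q M\rfloor$, and $n^2-m^2=2n-1$. Both bounds follow.
\end{IEEEproof}

\begin{remark}\label{rem:compare}
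The explicit redundancy bounds of~\cite{li} follow from ours. In Theorem~\ref{thm:lower}, their error term is $2(n-2)(n-1)^3(n+1)q^{2-n}$, which exceeds $\epsilon$ for all $n\geq3$. In Theorem~\ref{thm:size1}, it is $15(n-1)2^{-\sqrt{n-2}/(8q)}$, which exceeds $\delta$. In Theorem~\ref{thm:red}, their additive constant is $40$ on a range of lengths contained in $n\geq10^5$. On the rest of their range it depends on $q$ and is at least $1475$, so their bound exceeds $n^2$ when $n<36$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
Labeling each column by its sums over groups of rows reduces a $(1,1)$-criss-cross deletion to two deletions in sequences. Grouping the rows by weight, as in~\cite{li}, gives the optimal redundancy $2n-1+2\log_q n+o_q(1)$. Grouping them into fixed bands costs an absolute constant more and gives a linear-time encoder. We do not know whether a linear-time encoder can reach the optimal redundancy up to $o_q(1)$.

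\end{document}
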